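\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[Elementary integration over $H_n^+$]{Elementary integration over the hyperoctahedral quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica, Bichon and Collins that the diagonal sums of $H_n^+$ are asymptotically free, with free Bessel laws. Tannakian duality and the Weingarten formula are replaced by norm estimates for the columns of a projection, and crossings are eliminated by a computation with two $2\times 2$ matrices. We also give a short proof of their description of the quantum symmetries of the hypercube.
\end{abstract}

\maketitle

\section*{Introduction}

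A random permutation of $n$ points fixes $b$ given points with probability $1/(n)_b$, where $(n)_b=n(n-1)\ldots(n-b+1)$. This is enough to show that the number of fixed points is asymptotically Poisson, and no representation theory is needed.

The free analogues of this result have come from a different source. For Wang's quantum groups $O_n^+,S_n^+$ \cite{wa1}, \cite{wa2} they were deduced by Banica and Collins \cite{bc1}, \cite{bc2} from a description of the representation category. Banica, Bichon and Collins \cite{bbc} then treated the hyperoctahedral quantum group $H_n^+$, which is a free wreath product in the sense of \cite{bi}. Their main result, Theorem 10.2 there, is that the limits
$$\mu_t=\lim_{n\to\infty}{\rm law}(u_{11}+\ldots+u_{[tn][tn]})$$
satisfy $\mu_s\boxplus\mu_t=\mu_{s+t}$ for $s+t\leq 1$, the $R$-transform of $\mu_t$ being $tz/(1-z^2)$. These measures are the free Bessel laws, further studied in \cite{bbcc}.

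The shortest proof that we know of is the one from the theory of easy quantum groups, see \cite{bs}, \cite{bcs}, \cite{ba}. It has four steps:
\begin{enumerate}
\item Show that the non-crossing partitions with even blocks span a tensor category, and that the defining relations of $H_n^+$ generate it.
\item Apply Woronowicz's Tannakian duality \cite{wo2}, \cite{ma}, to conclude that $u^{\otimes k}$ has no other fixed vectors.
\item Derive the Weingarten formula, and invert the Gram matrix asymptotically.
\item Read the free cumulants from the limiting moments.
\end{enumerate}

The purpose of this paper is to remove the first three steps. As for random permutations, we estimate the integral of each monomial $u_{j_1j_1}\ldots u_{j_kj_k}$, and then we count. If the partition recording the equalities between $j_1,\ldots,j_k$ has $b$ blocks, the outcome is as follows:

\begin{center}
\begin{tabular}[t]{|l|l|l|}
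\hline Partition&Integral&Reason\\
\hline has an odd block&$0$&a change of sign\\
\hline even blocks, no crossing&between $1/n^b$ and $1/(n)_b$&Cauchy-Schwarz\\
\hline has a crossing&between $0$ and $4^{k+1}/(n)_{b+1}$&two lines at angle $\pi/4$\\
\hline
\end{tabular}
\end{center}
\bigskip

The only theorem on quantum groups that we use is the existence of the Haar state. We obtain the full statement, along with the joint law of the diagonal sums and an $O(1/n)$ error term. We do not obtain the exact Weingarten formula at fixed $n$, which the theorem turns out not to need.

Several ingredients come from earlier work:
\begin{enumerate}
\item That the integrals of degree $k$ form a projection is the usual starting point of Weingarten calculus, see \cite{cs}, \cite{bc1}. The difference here is that we never determine its range.
\item Testing an invariance identity on a magic unitary made of noncommuting projections is an idea from the free de Finetti theorem of K\"ostler and Speicher \cite{ks}. The summation over interval blocks appears there as well. A related fact is that $S_n$ and $S_4^+$ topologically generate $S_n^+$, see \cite{bcf}.
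\item McCarthy \cite{mc} integrates over $S_n^+$ up to degree 3 by relabelling indices and summing along rows. In degree 4 he needs one relation from representation theory.
\item Step 4 above is kept as it is. It was already suggested in \cite{bbc}, as an alternative to the generating series used there.
\end{enumerate}

What appears to be new is the way in which Proposition 1.3 and Theorem 2.1 below extract the above table, in all degrees, from invariance alone.

The paper has three parts:
\begin{enumerate}
\item In 1-3 we prove the main theorem.
\item In 4 we note that the same proof covers $S_n^+,O_n^+$ and the classical groups.
\item In 5, which is independent of the rest, we prove the other result announced in the abstract of \cite{bbc}: the quantum symmetry group of the hypercube is $O_n^{-1}$.
\end{enumerate}

\section{The Haar projection}

In this section we recall the definition of $H_n^+$, and we interpret the integrals to be computed as squared lengths of vectors.

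A square matrix over a unital $C^*$-algebra is orthogonal if it is unitary, with self-adjoint entries. It is magic if each of its rows and columns consists of mutually orthogonal projections with sum $1$.

\begin{definition}
$A_h(n)=C(H_n^+)$ is the universal $C^*$-algebra generated by the entries of two $n\times n$ matrices $w^+,w^-$ such that
$$w=\begin{pmatrix}w^+&w^-\cr w^-&w^+\end{pmatrix}$$
is magic, with comultiplication $\Delta(w_{xy})=\sum_zw_{xz}\otimes w_{zy}$. We put $u=w^+-w^-$.
\end{definition}

In the terminology of \cite{bbc}, $w$ is the sudoku unitary and $u$ is the cubic unitary. Expanding gives $\Delta(u_{xy})=\sum_zu_{xz}\otimes u_{zy}$. Two distinct entries on a row or column of $u$ have product zero, and $u_{xy}^2$ is the projection $w^+_{xy}+w^-_{xy}$. Thus $u$ is orthogonal, and:
\begin{equation}\label{row}
\sum_yu_{xy}^m=1\qquad(m=2,4,6,\ldots)
\end{equation}

There is a representation of $A_h(n)$ sending $u$ to $v$ whenever $v$ is a signed permutation matrix (take for $w^\pm$ its positive and negative parts), or an $n\times n$ magic matrix (take $w^+=v$ and $w^-=0$).

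By Woronowicz \cite{wo1}, there is a unique state on $A_h(n)$, the Haar state, satisfying:
$$\left(\int\otimes\, id\right)\Delta(a)=\left(id\otimes\int\right)\Delta(a)=\left(\int a\right)1$$

Fix $k\geq 1$. The kernel of a multi-index $j\in\{1,\ldots,n\}^k$ is the partition of $\{1,\ldots,k\}$ in which $r,s$ share a block when $j_r=j_s$. A partition with $b$ blocks is the kernel of exactly $(n)_b$ multi-indices. For any $n\times n$ matrix $v$ we write:
$$v(i,j)=v_{i_1j_1}\ldots v_{i_kj_k}$$

\begin{definition}
$P$ is the $n^k\times n^k$ scalar matrix with entries $\int u(i,j)$. Its columns are denoted $P_j=Pe_j$, where $(e_j)$ is the standard basis of $(\mathbb C^n)^{\otimes k}$.
\end{definition}

\begin{proposition}
The matrix $P$ has the following properties.
\begin{enumerate}
\item $P_j=\sum_i\varphi(u(i,j))P_i$ for any state $\varphi$ on $A_h(n)$.
\item $P$ is an orthogonal projection. In particular $\int u(j,j)=\|P_j\|^2$.
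\item $P_j$ depends only on the kernel of $j$. If this has $b$ blocks, then $\|P_j\|^2\leq 1/(n)_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply $\int\otimes\,\varphi$ to the identity $\Delta(u(h,j))=\sum_iu(h,i)\otimes u(i,j)$. By invariance we get the $h$-th coordinate of the formula in the statement.

(2) Taking $\varphi=\int$ gives $P^2=P$. Since $u$ is unitary, so is $u^{\otimes k}=(u(i,j))$. Applying a state entrywise does not increase the norm of a matrix, so $\|P\|\leq 1$. An idempotent contraction on a Hilbert space is an orthogonal projection.

(3) For the first assertion, use (1) with the characters given by permutation matrices. Now let $f$ be the sum of the vectors $e_i$, over the $(n)_b$ multi-indices having the same kernel as $j$. Then $Pf=(n)_bP_j$, while $\|Pf\|^2\leq\|f\|^2=(n)_b$.
\end{proof}

\section{Diagonal monomials}

In this section we establish the table in the introduction.

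Two distinct blocks of a partition cross if there are $r<s<r'<s'$ with $r,r'$ in one of them and $s,s'$ in the other. We denote by $NC(k)$ the set of partitions of $\{1,\ldots,k\}$ without crossings, and by $NC_h(k)$ the subset of those whose blocks all have even size.

\begin{theorem}
Let $j$ be a multi-index whose kernel $\pi$ has $b$ blocks, with $n\geq b+2$.
\begin{enumerate}
\item If $\pi$ has a block of odd size, then $\int u(j,j)=0$.
\item If $\pi\in NC_h(k)$, then $1/n^b\leq\int u(j,j)\leq 1/(n)_b$.
\item If $\pi$ has a crossing, then $0\leq\int u(j,j)\leq 4^{k+1}/(n)_{b+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case the number to be estimated is $\|P_j\|^2$.

(1) Some value $x$ occurs in $j$ an odd number of times. Take the character given by the diagonal matrix with $-1$ in position $x$ and $1$ elsewhere. Proposition 1.3 (1) then reads $P_j=-P_j$.

(2) The upper bound is Proposition 1.3 (3). For the lower bound, let $C$ be the set of the $n^b$ multi-indices which are constant on each block of $\pi$. We claim that:
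$$\sum_{i\in C}u(j,i)=1$$

Indeed, being non-crossing, $\pi$ has a block made of consecutive points. This block contributes a factor $u_{xy}^m$ with $m$ even, where $x,y$ are the values of $j,i$ on it. By (\ref{row}), summing over $y$ deletes this factor. What remains is the same sum for $\pi$ with the block removed, so the claim follows by induction.

With $\xi=\sum_{i\in C}e_i$, integrating the claim gives the lower bound:
$$1=\langle P\xi,e_j\rangle=\langle\xi,P_j\rangle\leq n^{b/2}\|P_j\|$$

(3) Since $P_j$ depends only on $\pi$, and $n\geq b+2$, we may assume that $j$ takes the values $1$ and $3$ on two crossing blocks, and omits the values $2$ and $4$. Let $p,q\in M_2(\mathbb C)$ be the projections onto the lines spanned by $(1,0)$ and $(1,1)$, and consider the magic matrix:
$$v=\begin{pmatrix}p&1-p\cr 1-p&p\end{pmatrix}\oplus\begin{pmatrix}q&1-q\cr 1-q&q\end{pmatrix}\oplus 1_{n-4}$$

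If $tr$ is the normalized trace of $M_2(\mathbb C)$, Proposition 1.3 (1) gives:
$$P_j=\sum_itr(v(i,j))P_i$$

We have $v(i,j)=0$ unless $i$ is obtained from $j$ by changing some $1$'s into $2$'s, and some $3$'s into $4$'s. This leaves at most $2^k$ terms, which are of two kinds.

In four of them each of the two blocks is either changed entirely or left alone. Then $i$ has kernel $\pi$, so $P_i=P_j$. Also, $v(i,j)$ is a word in two projections $p'\in\{p,1-p\}$ and $q'\in\{q,1-q\}$, whose letters follow the pattern of the two blocks. Under the trace this word reduces cyclically to $(p'q')^r$, and $r\geq 2$ because the blocks cross. For all four choices we have $p'q'p'=p'/2$, so the coefficient is $2^{-r-1}\leq 1/8$.

In all the other terms one of the blocks is split, so $i$ takes at least $b+1$ values. By Proposition 1.3 (3) we have $\|P_i\|^2\leq 1/(n)_{b+1}$, and the coefficient has modulus at most $1$. The triangle inequality therefore gives:
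\begin{equation}\label{half}
\|P_j\|\leq\frac{1}{2}\,\|P_j\|+\frac{2^k}{\sqrt{(n)_{b+1}}}
\end{equation}

Solving for $\|P_j\|$ and squaring, we get the result.
\end{proof}

\section{Asymptotic freeness}

It remains to add up the monomials. We use the following standard facts, due to Speicher and Voiculescu, for which we refer to \cite[Lectures 11, 12]{ns}. The free cumulants of a unital linear functional $\varphi$ are the unique multilinear maps $\kappa_m$ such that:
$$\varphi(a_1\ldots a_k)=\sum_{\pi\in NC(k)}\prod_{B\in\pi}\kappa_{|B|}(a_r:r\in B)$$

Variables are free if and only if their mixed cumulants vanish. The $R$-transform of a compactly supported probability measure is $R(z)=\sum_m\kappa_mz^{m-1}$. It determines the measure, and it is additive under the free convolution $\boxplus$.

\begin{definition}
For a finite union of intervals $I\subset[0,1]$, of total length $\ell(I)$, we let $u_I$ be the sum of the elements $u_{xx}$ with $x/n\in I$.
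\end{definition}

In particular $u_{[0,t]}=u_{11}+\ldots+u_{[tn][tn]}$. We can now prove the main theorem, which contains Proposition 10.1 and Theorem 10.2 of \cite{bbc}.

\begin{theorem}
The following hold for $A_h(n)$, as $n\to\infty$.
\begin{enumerate}
\item For any $I_1,\ldots,I_k$, with the notation $I_B=\bigcap_{r\in B}I_r$, we have:
$$\int u_{I_1}\ldots u_{I_k}=\sum_{\pi\in NC_h(k)}\prod_{B\in\pi}\ell(I_B)+O(1/n)$$
\item The variables $u_I$ attached to pairwise disjoint sets are asymptotically free.
\item The law of $u_I$ converges, in moments and weakly, to the compactly supported measure $\mu_t$ with $R$-transform $tz/(1-z^2)$, where $t=\ell(I)$.
\item We have $\mu_s\boxplus\mu_t=\mu_{s+t}$ for $s,t\geq 0$ with $s+t\leq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The integral in (1) is the sum of the numbers $\int u(j,j)$, over the multi-indices with $j_r/n\in I_r$ for all $r$. Those having a given kernel $\pi$, with $b$ blocks, are obtained by choosing for each block $B$ a value in $nI_B$, these values being distinct. There are $n\ell(I_B)+O(1)$ choices for each block, and $O(n^{b-1})$ choices in all with a repeated value. Thus the number of such multi-indices is:
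$$n^b\prod_{B\in\pi}\ell(I_B)+O(n^{b-1})$$

By Theorem 2.1, each contributes $n^{-b}+O(n^{-b-1})$ if $\pi\in NC_h(k)$, and $O(n^{-b-1})$ if not. This proves (1).

The limits in (1) define a unital functional on the polynomials in noncommuting variables $X_I$. By uniqueness of the free cumulants, these are given by:
$$\kappa_m(X_{I_1},\ldots,X_{I_m})=\begin{cases}\ell(I_1\cap\ldots\cap I_m)&\mbox{if $m$ is even}\\ 0&\mbox{if $m$ is odd}\end{cases}$$

For pairwise disjoint sets the mixed cumulants vanish, and this proves (2).

For a single set $I$, the $k$-th limiting moment is at most $\#NC(k)\leq 4^k$. By the method of moments, the laws converge weakly to a measure on $[-4,4]$ having these moments. Its $R$-transform is $tz+tz^3+tz^5+\ldots$, which proves (3). This series is linear in $t$, which proves (4).
\end{proof}

The explicit moments stated in \cite{bbc} follow as well. If $m_k$ is the $k$-th moment of $\mu_t$, the relation between the Cauchy transform and the $R$-transform says that $y=\sum_{k\geq 0}m_kz^{k+1}$ satisfies $y=z(1+yR(y))$. So for $k\geq 1$, Lagrange inversion gives:
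$$m_{2k}=\frac{1}{2k+1}\,[y^{2k}]\left(1+\frac{ty^2}{1-y^2}\right)^{2k+1}=\sum_{b=1}^k\frac{1}{b}\binom{k-1}{b-1}\binom{2k}{b-1}t^b$$

Observe also that the rank of $P$ equals its trace, which is $\int u_{[0,1]}^k$. Being an integer, this rank must be exactly $\#NC_h(k)$ for large $n$. Thus the dimension of the space of fixed vectors, which is the input of the usual proof, is here a consequence.

\section{The other series}

In \cite[Theorem 11.1]{bbc} the semigroup property is stated jointly for $S_n^+,H_n^+,O_n^+$ and for their classical versions. We show here that the above proof covers all six cases.

Recall that $C(S_n^+)$ and $C(O_n^+)$ are the universal algebras generated by the entries of a magic, respectively orthogonal, $n\times n$ matrix $u$. Call an integer $m\geq 1$ admissible if it is arbitrary in case $S$, even in case $H$, and equal to $2$ in case $O$. Let $D(k)$ be the set of partitions of $\{1,\ldots,k\}$ into blocks of admissible size, required to be non-crossing in the three free cases.

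\begin{theorem}
For each of the six series, Theorem 3.2 (1) holds with $D(k)$ in place of $NC_h(k)$. The limiting laws of $u_{[0,t]}$ form a truncated semigroup, for free convolution in the free cases, and for usual convolution in the classical cases.
\end{theorem}

\begin{proof}
Proposition 1.3 holds unchanged, and (\ref{row}) holds for all admissible $m$. So the proof of Theorem 2.1 (2) applies to any $\pi\in D(k)$. In the classical cases, commutativity brings together the factors coming from any block.

For $\pi\notin D(k)$ we need the bound in Theorem 2.1 (3). An odd block in cases $H,O$, or a crossing in the free cases, is treated as before. There remains a block of size $m\geq 4$, in case $O$. Assume that $j$ equals $1$ on this block and omits the value $2$, and let $v$ be the rotation by $\pi/4$ in the first two coordinates. The two terms which do not split the block have coefficient $2^{-m/2}\leq 1/4$, so (\ref{half}) holds again.

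The same count now gives the moment formula. Thus the $m$-th cumulant of the limiting law, free or classical according to the case, is $t$ if $m$ is admissible and $0$ if not, and so is linear in $t$. In the classical cases the moments still determine the law, because their exponential generating series $\exp(t\sum z^m/m!)$, with the sum over admissible $m$, is entire.
\end{proof}

\section{The hypercube}

We end with the other noncommutative version of $H_n$ found in \cite{bbc}. In this section $i,j,k,l$ are single indices, and $x,y$ are vertices of the cube $V=\{\pm1\}^n$, written as row vectors. Two vertices are adjacent, $x\sim y$, when $\langle x,y\rangle=n-2$. The quantum symmetry algebra of the cube is the universal algebra generated by the entries of a magic matrix $w=(w_{xy})$ commuting with the adjacency matrix $d$.

\begin{definition}
An orthogonal matrix is twisted if two distinct entries anticommute when they share a row or a column, and commute otherwise. $C(O_n^{-1})$ is the universal algebra generated by the entries of a twisted $n\times n$ matrix $u$.
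\end{definition}

The lemma below is essentially a computation from \cite{bbc}. The saving comes in the construction of the action, where one identity on scalar products replaces the study of all the eigenspaces of $d$. This Euclidean point of view is close to that of Goswami \cite{go}. By a symmetry we mean a self-adjoint unitary.

\begin{lemma}
An orthogonal matrix $u$ is twisted if and only if, for every $x\in V$, each of the vectors $xu$ and $xu^t$ consists of commuting symmetries.
\end{lemma}

\begin{proof}
By orthogonality we have, for $j\neq l$:
\begin{eqnarray*}
(xu)_j^2&=&1+\sum_{i<k}x_ix_k(u_{ij}u_{kj}+u_{kj}u_{ij})\cr
[(xu)_j,(xu)_l]&=&\sum_{i<k}x_ix_k([u_{ij},u_{kl}]+[u_{kj},u_{il}])
\end{eqnarray*}

The functions $x_ix_k$ with $i<k$ are linearly independent on $V$. So the condition on $xu$ means anticommutation within columns, along with $[u_{ij},u_{kl}]=-[u_{kj},u_{il}]$ for $i\neq k$, $j\neq l$. By transposing, the condition on $xu^t$ means anticommutation within rows, along with $[u_{ij},u_{kl}]=[u_{kj},u_{il}]$. Together, these say exactly that $u$ is twisted.
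\end{proof}

\begin{theorem}
The quantum symmetry algebra of the cube is $C(O_n^{-1})$.
\end{theorem}

\begin{proof}
Let $M$ be the $2^n\times n$ matrix whose rows are the vertices, so that $M^tM=2^n1_n$. We show that, over any unital $C^*$-algebra, the equation $wM=Mu$ is a bijection between the magic matrices commuting with $d$ and the twisted matrices. Entrywise it reads:
\begin{equation}\label{cube}
\sum_yy_jw_{xy}=(xu)_j
\end{equation}

Each side determines the other: we have $u=2^{-n}M^twM$, and the row $(w_{xy})_y$ is the joint spectral resolution of the entries of $xu$.

Assume that $w$ is given. The function $\prod_{i\in S}x_i$ is an eigenvector of $d$ with eigenvalue $n-2|S|$, so $2^{-n}MM^t$ is a spectral projection of $d$. It therefore commutes with $w$, and $u=2^{-n}M^twM$ satisfies $wM=Mu$. In the same way $w^tM=Mu^t$. Since $w$ is orthogonal, these two equations show that $u$ is orthogonal. By (\ref{cube}), its analogue for $u^t$, and Lemma 5.2, $u$ is twisted.

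Assume now that $u$ is given. By Lemma 5.2 there are partitions of unity $(w_{xy})_y$ satisfying (\ref{cube}). From $uu^t=1$ we get:
$$\sum_{yy'}\langle y,y'\rangle w_{xy}w_{x'y'}=\sum_j(xu)_j(x'u)_j=\langle x,x'\rangle 1$$

Multiplying by $w_{xy}$ on the left and by $w_{x'y'}$ on the right, we see that $w_{xy}w_{x'y'}=0$ unless $\langle x,x'\rangle=\langle y,y'\rangle$. With $y=y'$, this shows that the projections in each column are mutually orthogonal. The $2^n$ column sums are then at most $1$, and they add up to $2^n$, so $w$ is magic. The same vanishing gives:
$$(dw)_{xy'}=\sum_{x'\sim x}\sum_yw_{xy}w_{x'y'}=\sum_{y\sim y'}\sum_{x'}w_{xy}w_{x'y'}=(wd)_{xy'}$$

Thus the two universal algebras are isomorphic. Finally, in leg notation $wM=Mu$ implies $w_{12}w_{13}M=Mu_{12}u_{13}$, so the comultiplications agree.
\end{proof}

\end{document}
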